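\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\csf}{\mathsf{CS4}}
\newcommand{\wsf}{\mathsf{WS4}}
\newcommand{\isf}{\mathsf{IS4}}
\newcommand{\sfi}{\mathsf{S4I}}
\newcommand{\izf}{\mathsf{IZF}}
\newcommand{\conn}{\mathsf{Conn}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\lan}{\mathcal L}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\rel}{\sqsubseteq}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\clo}{\operatorname{cl}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Init}{\mathrm{Init}}
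\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\const}{\mathrm{const}}

\title{Constructive S4 modal logics of the real line:\\ completeness and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the McKinsey--Tarski theorem, $\mathsf{S4}$ is the logic of interior and closure on the real line. We determine what becomes of this theorem when the ambient mathematics is intuitionistic. We prove that a formula belongs to the constructive modal logic $\csf$ if and only if intuitionistic set theory $\izf$ proves it valid on $\R$. Here $\bot$ denotes an open set of fallible points, as in the usual semantics of $\csf$, and formulas without $\bot$ have their ordinary meaning. The result follows from the strong completeness of $\csf$ for Heyting-valued subsets of any metric space without isolated points. If fallible points are forbidden, the logic $\csf+\neg\ps\bot$ is complete for $\Q$ but not for $\R$.

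We then consider the principle that $\R$ is its own only inhabited open and closed subset. This principle holds classically and in Scott's model of intuitionistic analysis. Adding it to $\izf$ makes the modal logic of $\R$ undecidable, and the formulas valid on the real line of Scott's model are not recursively enumerable. The same holds over Kripke frames, where the logic of $\Q$ is the decidable logic $\sfi$.

In summary, $\csf$ is the constructive logic of the real line, whereas the continuum of Scott's model has no recursively axiomatisable modal logic.
\end{abstract}

\section{Introduction}

Intuitionistic versions of $\mathsf{S4}$ have an established place in logic and computer science. Through the Curry--Howard correspondence they provide type systems for staged computation~\cite{DP}, and Alechina et al.~\cite{AMPR} studied the constructive logic $\csf$ with such applications in mind. The oldest mathematical meaning of $\mathsf{S4}$, however, is spatial. McKinsey and Tarski~\cite{MT} proved that if $\Box$ is read as interior and $\ps$ as closure, then $\mathsf{S4}$ is exactly the logic of the real line. The same is true of every metric space without isolated points~\cite{RS}, and Kremer~\cite{Kremer13} showed that completeness is in fact strong.

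Without excluded middle, $\mathsf{S4}$ splits into several logics. Balbiani, Di\'eguez, Fern\'andez-Duque and McLean~\cite{BDFM} compare five of them and prove the finite frame property for four, including $\csf$ and a logic $\sfi$. A decision procedure for the fifth, $\isf$, is given in~\cite{GKMS}. These results concern classical structures with two preorders. Simpson~\cite{Simpson} argued that an intuitionistic modal logic should also be justified by an intuitionistic reading of its semantics, and showed that $\isf$ arises in this way from preorders. It is natural to ask the same of the topological semantics: \emph{which modal laws do interior and closure on the real line obey in intuitionistic mathematics?}

Several topological semantics for intuitionistic modal logic are already available. Davoren~\cite{Davoren} replaces the intuitionistic preorder by a topology, and de Groot and Shillito~\cite{dGS} treat the $\ps$-free fragment of $\csf$. Closest to our work, Aguilera, Fern\'andez-Duque and Pacheco~\cite{AFP} prove strong completeness of the logics of~\cite{BDFM} (with $\neg\ps\bot$ added to $\csf$) for classes of sets carrying several topologies. These are classical semantics over classes of spaces, and the completeness theorems of~\cite{AFP} are obtained from Alexandroff spaces. Constructive interior and closure operators are studied by Ciraulo and Sambin~\cite{CS}, and Kuratowski's problem for them by Ciraulo~\cite{Ciraulo}. To our knowledge, no completeness or undecidability theorem was known for the modal logic of the intuitionistic real line.

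The answer turns out to depend on a single principle of analysis. Let $\conn$ be the statement that every inhabited open and closed subset of $\R$ equals $\R$. For formulas without $\bot$, the picture is as follows; all rows but the first are proved here.
\begin{center}
\begin{tabular}{lll}
 & logic of $\Q$ & logic of $\R$\\ \hline
provable in $\mathsf{ZF}$ & $\mathsf{S4}$ & $\mathsf{S4}$\\
provable in $\izf$ & $\csf$ & $\csf$\\
provable in $\izf+\conn$ & $\csf$ & undecidable\\
valid over Kripke frames & $\sfi$ & not recursively enumerable\\
valid in Scott's model & & not recursively enumerable
\end{tabular}
\end{center}
Thus the logic of $\R$ is decidable in $\izf$, becomes undecidable when the classically true principle $\conn$ is added, and is decidable again under full excluded middle. For formulas with $\bot$, the entries $\csf$ remain correct if we admit fallible points, in the tradition of Veldman~\cite{Veldman76}. We show that for $\R$ they cannot be dispensed with.

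The two main proofs use different methods. For completeness, we label the points of a metric space by prime theories and regard the set of \emph{all} such labellings as a topological space. Its open sets serve as truth values, and in the resulting model of $\izf$ there are no new real numbers. For undecidability, we use $\conn$ to make truth values constant along intervals. Overlapping intervals can then pass the configurations of a register machine to one another, with numbers represented by truth values.

\paragraph{Structure of paper}\

\smallskip\noindent\underline{Section~\ref{secSyn}}: We present the logics, their interpretation in $\izf$, and the sheaf models that we use.

\smallskip\noindent\underline{Section~\ref{secSound}}: We prove soundness, and show that without fallible points $\R$ validates a formula that is not even in $\isf$.

\smallskip\noindent\underline{Section~\ref{secComp}}: We prove strong completeness of $\csf$ (Theorem~\ref{thmStrong}) and deduce the constructive McKinsey--Tarski theorem (Theorem~\ref{thmMT}).

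\smallskip\noindent\underline{Section~\ref{secQ}}: We prove the completeness theorems for $\Q$ (Theorems~\ref{thmQ} and~\ref{thmQK}).

\smallskip\noindent\underline{Section~\ref{secUndec}}: We prove non-axiomatisability (Theorem~\ref{thmNonRE}) and undecidability (Theorem~\ref{thmUndec}) for the connected real line.

\smallskip\noindent\underline{Section~\ref{secConc}}: We discuss the cases that remain open.

\section{Syntax and semantics}\label{secSyn}

The language $\lan$ is built from countably many variables and $\bot$ by means of $\wedge,\vee,\to,\ps,\Box$, with $\neg$ and $\leftrightarrow$ defined as usual. Our metatheory is $\mathsf{ZFC}$. Arguments that take place in $\izf$ are marked as such.

\subsection{Deductive calculi}

\begin{definition}
The logic $\csf$ is generated, by substitution, modus ponens and necessitation, from the intuitionistic tautologies and the axioms
\[\begin{array}{lll}
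\mathrm K_\Box\colon \Box(p\to q)\to(\Box p\to\Box q), & \mathrm T_\Box\colon \Box p\to p, & 4_\Box\colon \Box p\to\Box\Box p,\\
\mathrm K_\ps\colon \Box(p\to q)\to(\ps p\to\ps q), & \mathrm T_\ps\colon p\to\ps p, & 4_\ps\colon \ps\ps p\to\ps p.
\end{array}\]
We consider the extensions
\begin{align*}
\wsf&=\csf+\neg\ps\bot,\\
\sfi&=\wsf+\big(\ps(p\vee q)\to\ps p\vee\ps q\big)+\big(\Box(p\vee q)\to\Box p\vee\ps q\big),\\
\isf&=\wsf+\big(\ps(p\vee q)\to\ps p\vee\ps q\big)+\big((\ps p\to\Box q)\to\Box(p\to q)\big).
\end{align*}
\end{definition}

The logic $\wsf$ is the $\mathsf{S4}$ version of Wijesekera's logic~\cite{Wij}. We write $\Gamma\vdash\varphi$ if $\bigwedge\Gamma'\to\varphi$ belongs to the logic at hand for some finite $\Gamma'\subseteq\Gamma$.

A \textbf{birelational model} is a set $W$ with two preorders $\peq,\rel$ and a valuation by $\peq$-upsets. Intuitionistic connectives are read along $\peq$, with $\bot$ false everywhere. Further, $w\models\Box\varphi$ if $v\models\varphi$ whenever $w\peq u\rel v$, and $w\models\ps\varphi$ if every $u\succcurlyeq w$ has some $v\sqsupseteq u$ with $v\models\varphi$. The model is
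\begin{itemize}
\item \textbf{forth--up confluent} if $w'\succcurlyeq w\rel v$ implies $w'\rel v'\succcurlyeq v$ for some $v'$;
\item \textbf{back--up confluent} if $w\rel v\peq v'$ implies $w\peq w'\rel v'$ for some $w'$;
\item \textbf{forth--down confluent} if $w\peq w'\rel v'$ implies $w\rel v\peq v'$ for some $v$.
\end{itemize}
We use the following results from~\cite{BDFM}. The logic $\isf$ is sound for models that are forth--up and back--up confluent. The logic $\sfi$ is sound and complete for models that are forth--up and forth--down confluent, and in such models $\Box$ and $\ps$ obey the classical clauses for $\rel$. Both $\csf$ and $\sfi$ are decidable.

\subsection{Topological semantics}

The next definition is made in $\izf$, that is, intuitionistic Zermelo--Fraenkel set theory without any form of choice. We write $\R$ for the Dedekind reals. For a subset $A$ of a metric space $X$, the set $\inte A$ consists of the points with a ball around them included in $A$. The set $\clo A$ consists of the points $x$ such that every ball around $x$ contains a point of $A$. We call $A$ \textbf{open} if $A\subseteq\inte A$ and \textbf{closed} if $\clo A\subseteq A$.

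\begin{definition}\label{defVal}
A \textbf{valuation} on $X$ consists of an open set $\val\bot$ of \textbf{fallible points} and a set $\val p\supseteq\val\bot$ for each variable $p$. It is \textbf{strict} if $\val\bot=\varnothing$. We interpret $\wedge$ and $\vee$ by intersection and union, and put
\[\val{\varphi\to\psi}=\{x\mid x\in\val\varphi\Rightarrow x\in\val\psi\},\quad
\val{\Box\varphi}=\inte\val\varphi,\quad \val{\ps\varphi}=\clo\val\varphi.\]
A formula $\varphi$ is \textbf{(strictly) valid} on $X$ if $\val\varphi=X$ for all (strict) valuations.
\end{definition}

The conditions on $\val\bot$ are the topological form of those imposed on fallible worlds in~\cite{AMPR,BDFM}. For formulas without $\bot$, validity and strict validity coincide.

\subsection{Sheaf models}

For a topological space $T$, let $\Sh(T)$ be the Heyting-valued model of $\izf$ over the algebra $\mathcal O(T)$ of open sets~\cite{Grayson}. \textbf{Scott's model}~\cite{Scott} is the case where $T$ is the Baire space $\N^\N$. A \textbf{Kripke frame} is a preorder with the topology of upsets. We use three standard facts~\cite{FH,Grayson}.
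\begin{enumerate}
\item[(S1)] The naturals and rationals of $\Sh(T)$ are the constant sheaves. In particular, true arithmetical sentences hold in $\Sh(T)$.
\item[(S2)] The reals of $\Sh(T)$ over an open set $N$ are the continuous functions $N\to\R$, and the truth value of $f<h$ is $\{t\mid f(t)<h(t)\}$.
\item[(S3)] For a metric space $X$, the subsets of the constant sheaf on $X$ correspond to the functions $A\colon X\to\mathcal O(T)$. Quantifiers over this sheaf are computed as meets and joins over $X$.
\end{enumerate}
We call the functions in (S3) \textbf{$T$-valued subsets} of $X$. Write ${}^\circ$ for interior in $T$, and let $U$ range over the neighbourhoods of $x$. For $T$-valued subsets, Definition~\ref{defVal} unfolds to
\begin{equation}\label{eqSem}
\begin{gathered}
\val{\varphi\to\psi}(x)=\big((T\setminus\val\varphi(x))\cup\val\psi(x)\big)^\circ,\\
\val{\Box\varphi}(x)=\bigcup_U\Big(\bigcap_{y\in U}\val\varphi(y)\Big)^\circ,\qquad
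\val{\ps\varphi}(x)=\Big(\bigcap_U\bigcup_{y\in U}\val\varphi(y)\Big)^\circ.
\end{gathered}
\end{equation}
Thus \eqref{eqSem} always computes validity on $\Q$ in $\Sh(T)$. By (S2), it also computes validity on $\R$, provided that all continuous real functions on open subsets of $T$ are locally constant.

This proviso holds when $T$ is a Kripke frame. In that case, each $t\in T$ assigns to $\varphi$ the ordinary set $\{x\mid t\in\val\varphi(x)\}$, and \eqref{eqSem} says that $\Box$ and $\ps$ act on these sets as classical interior and closure.

\section{Soundness}\label{secSound}

\begin{proposition}[soundness]\label{propSound}
For each $\varphi\in\csf$, $\izf$ proves that $\varphi$ is valid on every metric space. The same holds for $\wsf$ and strict validity. If $T$ is a Kripke frame, then each $\varphi\in\sfi$ is strictly valid on $\Q$ and on $\R$ in $\Sh(T)$.
\end{proposition}

\begin{proof}
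We argue in $\izf$. Since $\val\bot$ is open, induction on $\varphi$ gives $\val\bot\subseteq\val\varphi$. Hence $\bot\to\varphi$ is valid and substitution preserves validity. The rest of intuitionistic logic holds pointwise, and necessitation and the $\mathrm T$ axioms are immediate. For $\mathrm K_\Box$ and $\mathrm K_\ps$, intersect the relevant balls with one on which $p\to q$ holds. The axioms $4_\Box$ and $4_\ps$ hold because balls are open, and $\neg\ps\bot$ is strictly valid because $\clo\varnothing=\varnothing$.

Over a Kripke frame, the two remaining axioms of $\sfi$ state inclusions that hold for classical interior and closure at each $t\in T$.
\end{proof}

Before turning to completeness, we show why fallible points are needed on $\R$. The argument is a choice-free form of a trick of Ishihara~\cite{Ishihara}.

\begin{proposition}\label{propIsh}
The formula
\[\theta:=\Box(\Box p\vee\neg\Box p)\wedge\Box(\Box q\vee\neg\Box q)\wedge\ps\Box p\;\to\;\Box p\vee\ps\Box q\vee\neg\ps\Box q\]
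is strictly valid on $\R$, provably in $\izf$. It does not belong to $\isf$, and hence not to $\wsf$.
\end{proposition}

\begin{proof}
Work in $\izf$. Let $A=\val{\Box p}$ and $B=\val{\Box q}$, and let $x$ satisfy the antecedent. There is a rational $\delta>0$ such that membership in $A$ and in $B$ is decidable on $(x-\delta,x+\delta)$. If $x\in A$ we are done, so assume $x\notin A$. As $A$ is open and $x\in\clo A$, we may define $r_n$ to be the first rational, in a fixed enumeration, with $|r_n|<\min(\delta/2,2^{-n-1})$ and $x+r_n\in A$.

We claim that every binary sequence $\alpha$ either is identically zero or takes the value $1$. Put $\rho_m=r_n$ if $n\le m$ is least with $\alpha(n)=1$, and $\rho_m=0$ if there is no such $n$. This sequence is Cauchy with an explicit modulus. Let $z=x+\lim_m\rho_m$, so that $|z-x|<\delta$. If $z\notin A$, then $\alpha$ is identically zero. If $z\in A$, then $A$ includes the ball of radius $2^{-m}$ around $z$ for some $m$. Were $\alpha(0),\dots,\alpha(m)$ all zero, this ball would contain $x$. So one of them is $1$, and the claim follows.

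Since $B$ is open, $x\in\clo B$ says that for every $n$ there is a rational $r$ with $|r|<\min(\delta,2^{-n})$ and $x+r\in B$. Two applications of the claim decide this statement. Thus $x$ satisfies $\theta$.

For the second assertion, take four worlds $w,w',u,v$. Besides reflexive pairs, let $w\peq w'$, $w\rel u$, $w'\rel u$ and $w'\rel v$. This frame is forth--up and back--up confluent. Make $p$ true only at $u$ and $q$ true only at $v$. Then the antecedent of $\theta$ holds at $w$, while $\Box p$ fails there. Moreover, $\ps\Box q$ fails at $w$ and holds at $w'$. Hence $w\not\models\theta$.
\end{proof}

\section{Strong completeness of $\csf$}\label{secComp}

Throughout this section, $X$ is a non-empty metric space without isolated points, and $\overline U$ denotes the closure of $U$ in $X$. The first two subsections apply to $\wsf$ as well as to $\csf$.

\subsection{Prime theories}

A \textbf{prime theory} is a set of formulas that is closed under $\vdash$ and contains $\varphi$ or $\psi$ whenever it contains $\varphi\vee\psi$. We count $\lan$ itself as a prime theory, and call all others \textbf{consistent}. By the usual Lindenbaum lemma, if $\Gamma\not\vdash\varphi$ then some prime theory includes $\Gamma$ and omits $\varphi$. Let $\Gamma_\Box$ be the set of formulas in $\Gamma$ of the form $\Box\chi$.

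\begin{lemma}\label{lemWit}
Let $\Gamma$ be a prime theory.
\begin{enumerate}
\item If $\varphi\to\psi\notin\Gamma$, some prime theory $\Delta\supseteq\Gamma$ contains $\varphi$ and omits $\psi$.
\item If $\Box\varphi\notin\Gamma$, some prime theory $\Delta\supseteq\Gamma_\Box$ omits $\varphi$.
\item If $\ps\varphi\in\Gamma$ and $\ps\xi\notin\Gamma$, some prime theory $\Delta\supseteq\Gamma_\Box$ contains $\varphi$ and omits $\ps\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is standard. By necessitation, $\mathrm K_\Box$ and $4_\Box$, if $\Gamma_\Box\vdash\chi$ then $\Box\chi\in\Gamma$. This gives the second item. For the third, $\Gamma_\Box,\varphi\vdash\ps\xi$ would give $\Box(\varphi\to\ps\xi)\in\Gamma$, and then $\ps\xi\in\Gamma$ by $\mathrm K_\ps$ and $4_\ps$.
\end{proof}

\subsection{Charts}

\begin{definition}
A \textbf{chart} on $Y\subseteq X$ is a function $t$ from $Y$ to prime theories such that, for all $x\in Y$:
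\begin{enumerate}
\item[(C1)] if $\Box\varphi\in t(x)$, then $\Box\varphi\in t(y)$ for all $y\in Y$ sufficiently near $x$;
\item[(C2)] if $\ps\varphi\in t(x)$, then there are $y\in Y$ arbitrarily near $x$ with $\varphi\in t(y)$.
\end{enumerate}
\end{definition}

Charts impose no condition on implications, nor on the modal formulas that a theory omits. In particular, for any $x\in X$ and any prime theory $\Delta$, the function $t_{x,\Delta}$ with value $\Delta$ at $x$ and $\lan$ elsewhere is a chart on $X$, since $x$ is not isolated.

We also need charts that avoid a given formula throughout an open set. We obtain them by the dissection method of~\cite{MT,RS}, with limit points added along infinite branches as in~\cite{Kremer13}.

\begin{lemma}[dissection]\label{lemDis}
Let $U\subseteq X$ be open, $x\in U$ and $\varepsilon>0$. There are a set $D$, a partition $D=\bigcup_{k\in\N}D^k$, and pairwise disjoint open sets $B_y$ ($y\in D$) such that:
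\begin{enumerate}
\item $y\in B_y\subseteq U\setminus\{x\}$, and $B_y$ has diameter at most $\varepsilon$;
\item every point of $\overline U\setminus\bigcup_y B_y$ lies in $\overline{D^k}$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in stages. The closures of the sets $B_y$ constructed before stage $n$ will be pairwise disjoint subsets of $U\setminus\{x\}$ forming a locally finite family. Their union $C_n$ is therefore closed, and $G_n:=U\setminus(C_n\cup\{x\})$ is open.

At stage $n$, choose $D_n\subseteq G_n$ maximal among the sets whose distinct points are at distance at least $2^{-n}$. Around each $y\in D_n$ choose an open ball of radius at most $\min(\varepsilon,2^{-n})/3$ whose closure lies in $G_n$. Let $B_y$ be the interior of this closure. The new sets are at distance at least $2^{-n}/3$ from one another, so the inductive assumption is preserved. Finally, fix $\kappa\colon\N\to\N$ taking each value infinitely often, and put $D^k=\bigcup_{\kappa(n)=k}D_n$.

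Let $z\in\overline U\setminus\bigcup_yB_y$. We claim that $z\in\overline{G_n}$ for all $n$. If $z\notin C_n$, then each small open neighbourhood of $z$ misses $C_n$ and meets $U$ in a non-empty open set. This set is not $\{x\}$, so it meets $G_n$. If $z\in C_n$, then $z\in\overline{B_y}$ for exactly one $y$ from an earlier stage. Each small open neighbourhood of $z$ lies in $U\setminus\{x\}$ and misses the other earlier closures. It is not included in $\overline{B_y}$, because the interior of $\overline{B_y}$ is $B_y$ and $z\notin B_y$. So again it meets $G_n$.

By maximality of $D_n$, the distance from $z$ to $D_n$ is thus at most $2^{-n}$. Hence $z\in\overline{D^k}$ for all $k$.
\end{proof}

\begin{lemma}[realisation]\label{lemReal}
Let $\Gamma$ be a prime theory with $\ps\xi\notin\Gamma$, let $U\subseteq X$ be open, and let $x\in U$. There is a chart $t$ on $\overline U$ that takes the value $\Gamma$ at $x$ and on $\overline U\setminus U$, and satisfies $\Gamma_\Box\subseteq t(z)$ and $\ps\xi\notin t(z)$ for all $z\in\overline U$.
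\end{lemma}

\begin{proof}
We build a tree of \emph{cells} $(B,y,\Delta)$, where $B$ is open, $y\in B$, and $\Delta$ is a prime theory omitting $\ps\xi$. We call $y$ the \emph{centre} of the cell. The root is $(U,x,\Gamma)$.

Given a cell $(B,y,\Delta)$ of depth $n$, enumerate as $\varphi_0,\varphi_1,\dots$ the formulas $\varphi$ with $\ps\varphi\in\Delta$. Apply Lemma~\ref{lemDis} to $B$, $y$ and $2^{-n}$. For each $y'\in D^k$, create a child $(B_{y'},y',\Delta')$, where $\Delta'\supseteq\Delta_\Box$ contains $\varphi_k$ and omits $\ps\xi$. Such a theory exists by Lemma~\ref{lemWit}(3).

Regard the root as containing all of $\overline U$. The cells containing a point $z\in\overline U$ then form a path from the root. If this path ends, let $t(z)$ be the theory of its last cell. If it is infinite, with theories $\Delta_0,\Delta_1,\dots$, put
\[t(z)=\big\{\chi\;\big|\;\{n\mid\chi\in\Delta_n\}\in\mathcal U\big\},\]
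where $\mathcal U$ is a fixed non-principal ultrafilter on $\N$. In both cases $t(z)$ is a prime theory omitting $\ps\xi$. The centre of each cell receives the theory of that cell, and the points of $\overline U\setminus U$ receive $\Gamma$. Since boxed formulas are inherited by children, $\Delta_\Box\subseteq t(z)$ whenever $z$ lies in a cell with theory $\Delta$.

For (C1), if $\Box\varphi\in t(z)$, then $\Box\varphi$ belongs to the theory of some cell containing $z$. That cell is a neighbourhood of $z$ in $\overline U$.

For (C2), let $\ps\varphi\in t(z)$. If the path of $z$ ends, then Lemma~\ref{lemDis}(2) shows that $z$ is a limit of centres whose theories contain $\varphi$. Otherwise $\ps\varphi\in\Delta_n$ for infinitely many $n$. Each of the corresponding cells contains a centre whose theory contains $\varphi$, and the diameters of these cells tend to $0$.
\end{proof}

\subsection{The canonical space}

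\begin{definition}
The \textbf{canonical space} $T_X$ is the set of all charts on $X$ for the logic $\csf$. Its topology is generated by the sets
\[[x:\Gamma]=\{t\mid\Gamma\subseteq t(x)\},\qquad [C:\Box\chi]=\{t\mid\Box\chi\in t(y)\text{ for all }y\in C\},\]
where $x\in X$, $\Gamma\subseteq\lan$, and $C\subseteq X$ is closed. We write $[x:\varphi]$ for $[x:\{\varphi\}]$. The \textbf{canonical valuation} is given by $\val p(x)=[x:p]$ and $\val\bot(x)=[x:\bot]$.
\end{definition}

The witnesses that charts are not required to supply can be found in nearby charts.

\begin{lemma}[modification]\label{lemMod}
Let $t\in T_X$, let $N$ be a neighbourhood of $t$, and let $x\in X$.
\begin{enumerate}
\item[(a)] If $\Delta\supseteq t(x)$ is a prime theory, there is $t'\in N$ with $t'(x)=\Delta$.
\item[(b)] If $\Delta\supseteq t(x)_\Box$ is a prime theory and $U$ is a neighbourhood of $x$, there are $t'\in N$ and $y\in U$ with $t'(y)=\Delta$.
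\item[(c)] If $\ps\xi\notin t(x)$, there are $t'\in N$ and a neighbourhood $U$ of $x$ such that $\xi\notin t'(y)$ for all $y\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ is a finite intersection of sets $[x_i:\Gamma_i]$ and $[C_j:\Box\chi_j]$. Choose an open ball $U_0$ around $x$ whose closure contains no $x_i\ne x$ and meets no $C_j$ with $x\notin C_j$. A chart $t'$ then belongs to $N$ whenever it satisfies the following condition:
\begin{itemize}
\item[$(*)$] $t'(x)\supseteq t(x)$, and for each $z\in X$, either $t'(z)\supseteq t(z)$, or else $z\in\overline{U_0}$ and $t'(z)\supseteq t(x)_\Box$.
\end{itemize}
Indeed, $(*)$ gives $t'(x_i)\supseteq t(x_i)$ for every $i$. Also, if $C_j$ meets $\overline{U_0}$, then $x\in C_j$ and so $\Box\chi_j\in t(x)_\Box$.

For (a), take $t'=t_{x,\Delta}$. For (b), take $t'=t_{y,\Delta}$ with $y\in(U\cap U_0)\setminus\{x\}$. Both charts satisfy $(*)$.

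For (c), apply Lemma~\ref{lemReal} to $t(x)$, $\xi$, $U_0$ and $x$, and extend the resulting chart by the value $\lan$ outside $\overline{U_0}$. The extension $t'$ is a chart. The only point to check is (C1) on the boundary of $U_0$, where $t'$ has the value $t(x)$; it holds because every value of $t'$ includes $t(x)_\Box$. Clearly $t'$ satisfies $(*)$. By $\mathrm T_\ps$, its values on $U_0$ omit $\xi$.
\end{proof}

\begin{lemma}[truth lemma]\label{lemTruth}
Under the canonical valuation, $\val\varphi(x)=[x:\varphi]$ for all $\varphi\in\lan$ and $x\in X$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, with the clauses~\eqref{eqSem}. The cases for atoms, $\wedge$ and $\vee$ are immediate.

\smallskip\noindent\textsc{Case} $\varphi\to\psi$. The open set $[x:\varphi\to\psi]$ meets $[x:\varphi]$ only within $[x:\psi]$, so it is included in $\val{\varphi\to\psi}(x)$. If $\varphi\to\psi\notin t(x)$, then by Lemmas~\ref{lemWit}(1) and~\ref{lemMod}(a), every neighbourhood of $t$ meets $[x:\varphi]\setminus[x:\psi]$. So $t\notin\val{\varphi\to\psi}(x)$.

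\smallskip\noindent\textsc{Case} $\Box\varphi$. If $\Box\varphi\in t(x)$, then by (C1), $t\in[C:\Box\varphi]$ for some closed ball $C$ around $x$. This open set is included in $[y:\varphi]$ for each $y\in C$, so $t\in\val{\Box\varphi}(x)$. Suppose instead that $\Box\varphi\notin t(x)$. By Lemmas~\ref{lemWit}(2) and~\ref{lemMod}(b), for all neighbourhoods $N$ of $t$ and $U$ of $x$ we have $N\not\subseteq\bigcap_{y\in U}[y:\varphi]$. So $t\notin\val{\Box\varphi}(x)$.

\smallskip\noindent\textsc{Case} $\ps\varphi$. By (C2), the open set $[x:\ps\varphi]$ is included in $\bigcap_U\bigcup_{y\in U}[y:\varphi]$, and hence in its interior $\val{\ps\varphi}(x)$. If $\ps\varphi\notin t(x)$, then by Lemma~\ref{lemMod}(c), no neighbourhood of $t$ is included in this intersection.
\end{proof}

In particular $\val{\Box\bot}=\val\bot$, since $\bot\leftrightarrow\Box\bot\in\csf$. Also $\val\bot(x)\subseteq\val p(x)$ for all $p$ and $x$. So the canonical valuation is indeed a valuation in the sense of Definition~\ref{defVal}.

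\begin{theorem}[strong completeness of $\csf$]\label{thmStrong}
Let $X$ be a non-empty metric space without isolated points. Then $\Gamma\vdash_\csf\varphi$ if and only if, for every valuation by $T_X$-valued subsets of $X$ and every $x\in X$,
\[\Big(\bigcap_{\gamma\in\Gamma}\val\gamma(x)\Big)^\circ\subseteq\val\varphi(x).\]
\end{theorem}

\begin{proof}
Soundness follows from Proposition~\ref{propSound}. If $\Gamma\not\vdash\varphi$, choose a prime theory $\Delta\supseteq\Gamma$ omitting $\varphi$, and any $x\in X$. Under the canonical valuation, the open set $[x:\Gamma]$ is included in $\val\gamma(x)$ for every $\gamma\in\Gamma$. It contains $t_{x,\Delta}$, which is not in $\val\varphi(x)$.
\end{proof}

\begin{theorem}[constructive McKinsey--Tarski theorem]\label{thmMT}
For each formula $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi\in\csf$;
\item $\izf$ proves that $\varphi$ is valid on every metric space;
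\item $\izf$ proves that $\varphi$ is valid on $\R$;
\item $\varphi$ is valid on the real line of $\Sh(T_\R)$.
\end{enumerate}
In particular, these conditions are decidable.
\end{theorem}

\begin{proof}
By Proposition~\ref{propSound}, (1) implies (2), and the implications from (2) to (3) to (4) are clear.

The constant chart with value $\lan$ belongs to every non-empty open subset of $T_\R$. Hence any two non-empty open sets meet, and every continuous real function on an open set is constant. By (S2), the real line of $\Sh(T_\R)$ is the constant sheaf on $\R$. Thus (4) implies (1) by Theorem~\ref{thmStrong}.
\end{proof}

\section{Completeness for the rationals}\label{secQ}

On $\Q$, charts can be modified on sets that are both open and closed. This allows us to do without fallible points, and to take the truth values from a metrisable space.

\subsection{The logics $\csf$ and $\wsf$}

\begin{theorem}[completeness of $\csf$ and $\wsf$ for $\Q$]\label{thmQ}
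There are subspaces $Z$ and $Z'$ of $\N^\N$ such that $\csf$ is the set of formulas valid on $\Q$ in $\Sh(Z)$, and $\wsf$ is the set of formulas strictly valid on $\Q$ in $\Sh(Z')$. Hence $\izf$ proves that $\varphi$ is valid (respectively, strictly valid) on $\Q$ if and only if $\varphi\in\csf$ (respectively, $\varphi\in\wsf$).
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the family of bounded intervals of $\Q$ with endpoints in $\sqrt2+\Q$. It is a countable basis of sets that are open and closed. Let $T$ be the set of charts on $\Q$ for the logic in question; for $\wsf$ we admit only charts with consistent values. Give $T$ the topology generated by the sets $[x:\varphi]$ and $[C:\Box\chi]$ with $C\in\mathcal C$.

For $\csf$, the proofs of Lemmas~\ref{lemMod} and~\ref{lemTruth} apply with members of $\mathcal C$ in place of closed balls. So the canonical valuation refutes every formula outside $\csf$.

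For $\wsf$, we reprove Lemma~\ref{lemMod} for consistent $\Delta$, which is all that Lemma~\ref{lemTruth} uses. In (a) and (c) put $y=x$, and in (b) choose $y$ as before. In (c) put $\Delta=t(x)$. In (a) and (b) put $\xi=\bot$, and note that $\ps\bot\notin\Delta$. Choose $U_1\in\mathcal C$ with $y\in U_1\subseteq U_0$, and with $x\notin U_1$ in case (b). Replace $t$ on $U_1$ by the chart that Lemma~\ref{lemReal} gives for $\Delta$, $\xi$, $U_1$ and $y$. As $U_1$ is open and closed, the result is a chart. Its values are consistent, it satisfies $(*)$, and it has the required property.

Thus the truth lemma holds for $\wsf$, and the canonical valuation is now strict. By Lemma~\ref{lemReal} with $U=\Q$ and $\xi=\bot$, every consistent prime theory is a value of some chart in $T$. So every formula outside $\wsf$ is refuted.

In either case $T$ is a $T_0$ space with a countable basis $N_0=T,N_1,\dots$. Consider the subspace of $\N^\N$ consisting of the sequences whose range is $\{n\mid t\in N_n\}$ for some $t\in T$. Let $\pi$ send such a sequence to $t$. The map $\pi$ is continuous and onto. It is also open, since the sequences beginning with $n_0,\dots,n_k$ have image $N_{n_0}\cap\dots\cap N_{n_k}$. Hence $\pi^{-1}$ is injective and commutes with unions, intersections, complements and interiors. By~\eqref{eqSem}, it carries the canonical valuation to one refuting the same formulas. Soundness completes the proof.
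\end{proof}

\subsection{The logic $\sfi$}

The following is a counterpart of completeness results for products with $\Q$ in classical bimodal logic; see~\cite{BBCS,Kremer18}.

\begin{theorem}[completeness of $\sfi$ for $\Q$]\label{thmQK}
A formula belongs to $\sfi$ if and only if it is strictly valid on $\Q$ in $\Sh(T)$ for every Kripke frame $T$.
\end{theorem}

\begin{proof}
Soundness is part of Proposition~\ref{propSound}. Suppose $\varphi\notin\sfi$. Then $\varphi$ fails in a forth--up and forth--down confluent model $W$, which we may take to be countable by the L\"owenheim--Skolem theorem.

Let $S$ be the set of finite sequences of natural numbers. As basic neighbourhoods of $\sigma$, take the sets consisting of $\sigma$ and all extensions of the sequences $\sigma n$ with $n\ge m$, for $m\in\N$. These sets are open and closed, and $S$ is a countable metrisable space without isolated points. By Sierpi\'nski's theorem, we may identify it with $\Q$.

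For $t\colon S\to W$, call a pair $(\sigma,n)$ \emph{exceptional} if $t(\sigma)\not\rel t(\sigma n)$. Let $T$ be the set of all $t$ such that:
\begin{enumerate}
\item only finitely many pairs are exceptional;
\item whenever $t(\sigma)\rel v$, we have $t(\sigma n)=v$ for infinitely many $n$.
\end{enumerate}
Order $T$ pointwise by $\peq$. By an evident recursion, every world is the value of some $t\in T$ at the empty sequence. Moreover, each $t\in T$ maps every sufficiently small basic neighbourhood of $\sigma$ onto $\{v\mid t(\sigma)\rel v\}$.

We claim that if $t\in T$ and $t(\sigma)\peq w$, then some $t'\succcurlyeq t$ in $T$ has $t'(\sigma)=w$. Let $t'$ agree with $t$ on sequences not extending $\sigma$, and put $t'(\sigma)=w$. Suppose $t'(\tau)\succcurlyeq t(\tau)$ has been defined, where $\tau$ extends $\sigma$. If $(\tau,n)$ is exceptional for $t$, put $t'(\tau n)=t(\tau n)$. For each $v\sqsupseteq t(\tau)$, the countable set $\{v'\mid t'(\tau)\rel v'\succcurlyeq v\}$ is non-empty by forth--up confluence. Use its members as the values $t'(\tau n)$ for those $n$ with $t(\tau n)=v$, each member infinitely often. By forth--down confluence, every $v'\sqsupseteq t'(\tau)$ gets used. At most one new pair is exceptional, namely the one leading to $\sigma$. So $t'\in T$, as claimed.

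Put $\val p(\sigma)=\{t\mid t(\sigma)\models p\}$. By induction, $t\in\val\psi(\sigma)$ if and only if $t(\sigma)\models\psi$. The claim handles implication. The description of the images of neighbourhoods handles $\Box$ and $\ps$, which obey classical clauses on both sides. Hence $\varphi$ is refuted.
\end{proof}

\section{Undecidability for the connected real line}\label{secUndec}

We now show that for $\R$, both Kripke frames and metric spaces of truth values give logics with no recursive axiomatisation. We first isolate the property that these models share.

\subsection{The connectedness principle}

Recall that $\conn$ states that every inhabited open and closed subset of $\R$ equals $\R$. In $\izf$, each interval $(x-\delta,x+\delta)$ with $\delta>0$ is homeomorphic to $\R$, so $\conn$ implies the same statement for such intervals.

The principle is an easy consequence of open induction on $[0,1]$ for arbitrary open sets. For open sets given by an enumeration of intervals, Coquand derived open induction from bar induction; see~\cite{Veldman14}. We verify $\conn$ directly in the models that we need.

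\begin{proposition}\label{propConn}
If $T$ is metrisable or a Kripke frame, then $\conn$ holds in $\Sh(T)$.
\end{proposition}

\begin{proof}
Both classes are closed under open subspaces. So we may assume that $A$ is a set of reals of $\Sh(T)$ that is open and closed with truth value $T$. Let $O\subseteq T\times\R$ be the union of the sets $N\times(p,q)$, where $p<q$ are rational and $N$ is the truth value of $(p,q)\subseteq A$. Put $O_t=\{r\mid(t,r)\in O\}$.

Since $A$ is open, for any continuous real function $h$ defined near $t$,
\[t\text{ lies in the truth value of }h\in A\iff h(t)\in O_t.\]
It therefore suffices to show that each $O_t$ is $\varnothing$ or $\R$. Suppose not. By symmetry, we may assume that there are $r_0<r$ with $[r_0,r)\subseteq O_t$ and $r\notin O_t$. We find an open neighbourhood $N_0$ of $t$ and a continuous $h\colon N_0\to\R$ such that
\[h(t)=r\qquad\text{and}\qquad h(t')\in\overline{O_{t'}}\text{ for all }t'\in N_0.\]

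If $T$ is a Kripke frame, take the least neighbourhood of $t$ and the constant function $r$. If $T$ is metrisable, choose $r_0<r_1<\cdots$ converging to $r$. By compactness, there are open neighbourhoods $N_0\supseteq N_1\supseteq\cdots$ of $t$ with $N_n\times[r_0,r_n]\subseteq O$. Choose continuous $h_n\colon T\to[0,1]$ that vanish outside $N_n$ and have $h_n(t)=1$, and put
\[h=r_0+\sum_{n\ge1}(r_n-r_{n-1})h_n.\]
The series converges uniformly, and $h(t)=r$. If $t'\in N_n\setminus N_{n+1}$, then $h(t')\in[r_0,r_n]\subseteq O_{t'}$. If $t'$ lies in every $N_n$, then $h(t')\in[r_0,r]\subseteq\overline{O_{t'}}$. So $h$ is as required.

For each $t'\in N_0$ and rational $\varepsilon>0$, there is thus a rational $\rho\in O_{t'}$ with $|h(t')-\rho|<\varepsilon$. Both conditions persist on a neighbourhood of $t'$. Hence $h\in\clo A$ holds on $N_0$. As $A$ is closed, $h\in A$ holds on $N_0$, and so $r\in O_t$. This is a contradiction.
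\end{proof}

Together with Theorem~\ref{thmQ}, this shows that $\conn$ has no effect on the logic of the rationals.

\begin{corollary}
$\izf+\conn$ proves that $\varphi$ is valid on $\Q$ if and only if $\varphi\in\csf$.
\end{corollary}

\subsection{Computing with truth values}

We use the register machines of~\cite{Cutland}. A program $P$ has registers $R_1,\dots,R_k$ and instructions numbered $1,\dots,\ell$, where $\ell\ge1$. Each instruction has one of the forms
\[R_j:=0,\qquad R_j:=R_h,\qquad R_j:=R_j+1,\qquad \text{if }R_h=R_j\text{ go to }m,\]
with $1\le m\le\ell+1$. The run starts at instruction $1$ with all registers $0$, and halts on reaching $\ell+1$. The set of halting programs is $\Sigma^0_1$-complete.

Fix $P$ and three variables $a,b,g$. The variable $g$ will play the role of $\bot$. Put
\[\tau_0=a,\qquad\tau_1=b,\qquad\tau_{m+2}=\tau_{m+1}\vee(\tau_{m+1}\to\tau_m).\]
Note that $\tau_{m+1}$ implies $\tau_{m+2}$. We represent the number $m$ by the pair $(\tau_m,\tau_{m+1})$. This is a form of the Rieger--Nishimura ladder, and ladders of this kind are a familiar means of simulating counters~\cite{CZ}.

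A \textbf{code} is a tuple $c=(q_1,\dots,q_{\ell+1},v_1,w_1,\dots,v_k,w_k)$ of variables, or of truth values. The components of a second code $c'$ are written with primes. Define
\begin{gather*}
\At_i(c):=q_i\wedge\bigwedge_{j\ne i}(q_j\leftrightarrow g),\qquad \Halt(c):=\At_{\ell+1}(c),\\
\Init(c):=\At_1(c)\wedge\bigwedge_j\big((v_j\leftrightarrow a)\wedge(w_j\leftrightarrow b)\big),\\
\Step(c,c'):=\bigvee_{i\le\ell}\big(\At_i(c)\wedge E_i(c,c')\big).
\end{gather*}
Here $E_i$ contains the conjuncts $v'_j\leftrightarrow v_j$ and $w'_j\leftrightarrow w_j$ for every register $R_j$ to which instruction $i$ does not assign. Its remaining part depends on the instruction, as follows.
\[\begin{array}{ll}
R_j:=0 & \At_{i+1}(c')\wedge(v'_j\leftrightarrow a)\wedge(w'_j\leftrightarrow b)\\[3pt]
R_j:=R_h & \At_{i+1}(c')\wedge(v'_j\leftrightarrow v_h)\wedge(w'_j\leftrightarrow w_h)\\[3pt]
R_j:=R_j+1 & \At_{i+1}(c')\wedge(v'_j\leftrightarrow w_j)\wedge\big(w'_j\leftrightarrow(w_j\vee(w_j\to v_j))\big)\\
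 &\quad{}\wedge\big((w'_j\to w_j)\to g\big)\\[3pt]
\text{if }R_h=R_j\text{ go to }m & \big(\At_m(c')\wedge(w_h\leftrightarrow w_j)\big)\\
 &\quad{}\vee\big(\At_{i+1}(c')\wedge((w_h\leftrightarrow w_j)\to g)\big)
\end{array}\]
Finally, put
\[\Run_n:=\Init(c_0)\wedge\bigwedge_{r<n}\Step(c_r,c_{r+1})\wedge\Halt(c_n).\]
Recall that in $\izf$, truth values are the subsets of a singleton, and equivalent truth values are equal.

\begin{lemma}[in $\izf$]\label{lemDet}
For all truth values $a,b,g$ and all codes:
\begin{enumerate}
\item if $\Step(c,c')$ and $\Step(c,c'')$, then $g$ holds or $c'=c''$;
\item if $\Step(c,c')$ and $\Halt(c)$, then $g$ holds;
\item for every $n$, if $\Run_n$ holds, then $g$ holds or $P$ halts.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne j$, the conjunction $\At_i(c)\wedge\At_j(c)$ implies $g$. This proves (2), and reduces (1) to the case where both steps use the same instruction. The two alternatives of a jump together imply $g$. In all other cases, $E_i$ determines every component of the second code. This proves (1).

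For (3), let $\gamma_m$ be the statement $(\tau_{m+2}\to\tau_{m+1})\to g$. Say that $c$ \emph{represents} the configuration $(i;n_1,\dots,n_k)$ if $\At_i(c)$ holds, $(v_j,w_j)=(\tau_{n_j},\tau_{n_j+1})$ for all $j$, and $\gamma_m$ holds for all $m<\max_jn_j$. We show by induction on $r\le n$ that either $g$ holds, or $P$ runs for at least $r$ steps and $c_r$ represents the configuration reached.

The case $r=0$ is $\Init(c_0)$. Suppose $c_r$ represents $(i;n_1,\dots,n_k)$ and $\Step(c_r,c_{r+1})$ holds. Either $g$ holds, or the disjunct used is that of instruction $i$. Assignments are then simulated correctly; for an increment of $R_j$, the last conjunct of $E_i$ supplies $\gamma_{n_j}$. For a jump, the wrong alternative yields $g$:
\begin{itemize}
\item If $n_h=n_j$, then $w_h\leftrightarrow w_j$ holds, so the second alternative gives $g$.
\item If, say, $n_h<n_j$ and the first alternative holds, then $\tau_{n_h+2}$ implies $\tau_{n_j+1}$, which is equivalent to $\tau_{n_h+1}$. So $\gamma_{n_h}$ gives $g$.
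\end{itemize}
This completes the induction. By $\Halt(c_n)$, either $g$ holds or the configuration represented by $c_n$ is halting.
\end{proof}

\begin{lemma}\label{lemLadder}
Suppose $P$ halts after $n$ steps. Then $\Run_n\to g$, written with distinct variables in $c_0,\dots,c_n$, is not an intuitionistic tautology.
\end{lemma}

\begin{proof}
Let $K$ consist of points $d_0,\dots,d_{n+1}$ and a root below them all, with $d_i\peq d_j$ if and only if $i=j$ or $j\le i-2$. The sets $I_m=\{d_j\mid j<m\}$, for $m\le n+2$, are upsets. Interpret $a,b,g$ as $I_0,I_1,I_{n+2}$, respectively. So $g$ fails only at the root.

For $m\le n$, the implication $I_{m+1}\to I_m$ fails exactly at the points $\peq d_m$, and so its value is $I_m\cup\{d_{m+1}\}$. By induction, $\tau_m=I_m$ for $m\le n+2$. Whenever $m<m'\le n+2$, the implication $I_{m'}\to I_m$ fails at the root, so that $(I_{m'}\to I_m)\to g$ holds everywhere.

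Let $(i;n_1,\dots,n_k)$ be the configuration after $r$ steps; then each $n_j\le n$. Interpret $c_r$ by $q_i=K$, by $q_j=I_{n+2}$ for $j\ne i$, and by $(v_j,w_j)=(I_{n_j},I_{n_j+1})$. By the preceding paragraph, $\Run_n$ holds everywhere, while $g$ fails at the root.
\end{proof}

\subsection{The reduction}

We lay out a computation along the line, in overlapping intervals of two alternating colours. Connectedness is used to force such chains in spatial logics~\cite{KPWZ}. A modal formula cannot tell left from right, so our chain may run the machine backwards as well as forwards. As in Post's treatment of Thue systems~\cite{Post}, determinism makes this harmless.

Take further variables $s,u_0,u_1$ and two codes $c^0,c^1$ of new variables. Write $\const(p)$ for $\ps p\to\Box p$. Let $H$ be the conjunction of the following formulas:
\begin{enumerate}
\item[(H1)] $\const(p)$, for $p\in\{a,b,g,s\}$;
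\item[(H2)] $s\to\Box u_0\vee\Box u_1$;
\item[(H3)] $u_e\to\const(p)$, for $e\in\{0,1\}$ and each component $p$ of $c^e$;
\item[(H4)] $u_0\wedge u_1\to\Step(c^0,c^1)\vee\Step(c^1,c^0)$.
\end{enumerate}
Put $\End:=s\wedge\big((u_0\wedge\Halt(c^0))\vee(u_1\wedge\Halt(c^1))\big)$ and
\[\varphi_P:=\Box H\wedge\big(s\to u_0\wedge\Init(c^0)\big)\;\to\;\Box(\End\to g).\]
This formula is computable from $P$ and does not contain $\bot$.

\begin{lemma}[in $\izf+\conn$]\label{lemValid}
If $P$ does not halt, then $\varphi_P$ is valid on $\R$.
\end{lemma}

\begin{proof}
Fix a valuation. Suppose first that $\const(p)$ holds throughout an open interval $J$. Then $\val p\cap J$ is open and closed in $J$. By $\conn$, if $p$ holds at one point of $J$ then it holds at all. In other words, $p$ has the same truth value at all points of $J$.

Let $x$ satisfy the antecedent of $\varphi_P$, and let $I$ be an open interval around $x$ on which $H$ holds. By (H1), each of $a,b,g,s$ has a single truth value on $I$. Let $y\in I$ satisfy $\End$. It suffices to show that $g$ holds. Note that $s$ holds at $y$, and hence throughout $I$.

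Call a code of truth values \emph{good} if $g$ holds, or if a finite sequence of $\Step$s leads from it to a code satisfying $\Halt$. We claim that
\begin{equation}\label{eqGood}
\Step(c,c')\ \Longrightarrow\ (c\text{ is good}\iff c'\text{ is good}).
\end{equation}
If $c'$ is good, then clearly so is $c$. Conversely, consider a sequence leading from $c$ to a halting code. If it has no steps, Lemma~\ref{lemDet}(2) gives $g$. Otherwise, by Lemma~\ref{lemDet}(1), either $g$ holds or its second term is $c'$. In each case $c'$ is good.

Write $c^e(z)$ for the tuple of truth values of $c^e$ at $z$, and put
\[G=\{z\in I\mid\text{for some }e,\ u_e\text{ holds at }z\text{ and }c^e(z)\text{ is good}\}.\]
By (H4) and \eqref{eqGood}, whenever $u_e$ holds at $z\in I$, we have $z\in G$ if and only if $c^e(z)$ is good. By (H2), each $z\in I$ lies in an open interval $J\subseteq I$ on which some $u_e$ holds. By (H3), $c^e$ is constant on $J$. So if one point of $J$ lies in $G$, then all do. It follows that $G$ is open and closed in $I$.

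Since $y\in G$, the principle $\conn$ gives $x\in G$. As $s$ holds at $x$, so do $u_0$ and $\Init(c^0)$. Thus $c^0(x)$ is good and satisfies $\Init$. By Lemma~\ref{lemDet}(3), $g$ holds or $P$ halts. Hence $g$ holds.
\end{proof}

For the converse, we need a sufficient supply of truth values. Call a space $T$ \textbf{rich} if it has a point $t$ and pairwise disjoint open sets $T_0,T_1,\dots$ such that:
\begin{itemize}
\item every neighbourhood of $t$ includes all but finitely many $T_m$;
\item each algebra $\mathcal O(T_m)$ validates only intuitionistic tautologies.
\end{itemize}
Every non-empty metric space without isolated points is rich. Indeed, we may take disjoint balls converging to a point, since intuitionistic propositional logic is complete for every such space~\cite{RS}. The tree $\N^{<\omega}$, regarded as a Kripke frame, is also rich: take the root and the subtrees above its children.

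\begin{lemma}\label{lemRefute}
If $P$ halts and $T$ is rich, then $\varphi_P$ is not valid on $\R$ in $\Sh(T)$.
\end{lemma}

\begin{proof}
Let $P$ halt after $n\ge1$ steps. By Lemma~\ref{lemLadder}, for each $m$ there is a valuation in $\mathcal O(T_m)$ refuting $\Run_n\to g$. Give each of its variables the union, over all $m$, of its values. Since the $T_m$ are disjoint and open, this yields truth values $a,b,g$ and codes $c_0,\dots,c_n$ in $\mathcal O(T)$ that restrict to the given ones on each $T_m$. Let $s_m$ be the intersection of $T_m$ with the value of $\Run_n$. Then the $s_m$ are pairwise disjoint, each implies $\Run_n$, and $s_m\not\subseteq g$. By the choice of the point $t$, it does not lie in the truth value of
\begin{equation}\label{eqEv}
\exists M\;\forall m\ge M\;(s_m\to g).
\end{equation}
It remains to show, reasoning inside $\Sh(T)$, that the validity of $\varphi_P$ implies~\eqref{eqEv}.

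Put $J_0=(-\infty,1)$, $J_r=(r-1,r+1)$ for $0<r<n$, and $J_n=(n-1,\infty)$. These intervals cover $\R$, because each real is greater than $r$ or less than $r+1$. Two distinct intervals meet only if their indices are consecutive. Define a strict valuation as follows.
\begin{itemize}
\item The variables $a,b,g$ have the truth values $a,b,g$ at every point, and $s$ has the truth value $\exists m\,s_m$.
\item The variable $u_e$ holds at $z$ if there are $m$ and $r\equiv e\pmod 2$ such that $s_m$ holds and $2^mz\in J_r$.
\item A component of $c^e$ holds at $z$ if there are such $m$ and $r$ for which, moreover, the corresponding component of $c_r$ holds.
\end{itemize}
Suppose that $s_m$ holds and $r\equiv e\pmod 2$. Then all other $s_{m'}$ are false. So throughout the open interval $2^{-m}J_r$, the variable $u_e$ holds and $c^e$ has the value $c_r$.

It follows that (H2) and (H3) hold everywhere, and (H1) is immediate. If $u_0\wedge u_1$ holds at $z$, then some $s_m$ holds and $2^mz$ lies in two consecutive intervals. So $\Run_n$ gives (H4). Likewise, $s\to u_0\wedge\Init(c^0)$ holds at $0$. Thus $0$ satisfies the antecedent of $\varphi_P$.

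If $\varphi_P$ is valid, then $\End\to g$ holds on an interval around $0$. This interval contains $2^{-m}n$ for all large $m$. Since $s_m$ implies that $\End$ holds at $2^{-m}n$, we obtain~\eqref{eqEv}.
\end{proof}

\begin{theorem}[non-axiomatisability]\label{thmNonRE}
Let $T$ be a non-empty metric space without isolated points, or the Kripke frame $\N^{<\omega}$. Then $\varphi_P$ is valid on $\R$ in $\Sh(T)$ if and only if $P$ does not halt. Hence the set of formulas valid on $\R$ in $\Sh(T)$ is $\Pi^0_1$-hard, and so is not recursively enumerable. The same holds for the formulas valid on $\R$ over all Kripke frames, and for strict validity.
\end{theorem}

\begin{proof}
If $P$ does not halt, then this holds in every sheaf model by (S1). By Proposition~\ref{propConn} and Lemma~\ref{lemValid}, $\varphi_P$ is then valid on $\R$ over every metrisable space and every Kripke frame. If $P$ halts, apply Lemma~\ref{lemRefute}. Since $\varphi_P$ does not contain $\bot$, strictness makes no difference.
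\end{proof}

For example, one can write down a modal formula that is valid on the continuum of Scott's model exactly if Goldbach's conjecture is true.

\begin{theorem}[undecidability]\label{thmUndec}
Let $\mathsf{Th}$ be any theory that includes $\izf+\conn$ and holds in $\Sh(T)$ for some rich $T$. Then it is undecidable whether $\mathsf{Th}$ proves a given formula valid on $\R$, even for formulas without $\bot$.
\end{theorem}

\begin{proof}
If the run of $P$ repeats a configuration, then $\izf$ proves that $P$ does not halt. By Lemma~\ref{lemValid}, $\mathsf{Th}$ then proves that $\varphi_P$ is valid on $\R$. If $P$ halts, then by Lemma~\ref{lemRefute} it does not.

No decidable set separates these two classes of programs. Indeed, given a computation, we can effectively write a program that simulates it, halts if the output is $0$, and enters a jump to itself if the output is $1$. The computations with output $0$ and those with output $1$ are recursively inseparable.
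\end{proof}

Theorem~\ref{thmUndec} applies to $\izf+\conn$ itself. It also applies to its extensions by any of dependent choice, bar induction, and Brouwer's theorem that all functions $\R\to\R$ are continuous, as these hold in Scott's model~\cite{Scott,FH,Grayson}.

\section{Concluding remarks}\label{secConc}

We have shown that $\csf$ plays the role for the real line of $\izf$ that $\mathsf{S4}$ plays for the classical real line. Simpson's criterion therefore selects different logics for the two standard semantics of $\mathsf{S4}$: preorders give $\isf$, while metric spaces give $\csf$, or $\wsf$ in the absence of fallible points. We have also shown that no recursively axiomatised logic can play this role in Scott's model or over Kripke frames. In particular $\sfi$, which is the logic of $\Q$ over Kripke frames, is incomplete for $\R$.

Some natural cases are not settled by our results. By Proposition~\ref{propIsh}, the formulas that $\izf$ proves \emph{strictly} valid on $\R$ properly extend $\wsf$. We do not know an axiomatisation of this logic, or whether it is decidable. Nor do we know the logic of $\R$ when countable or dependent choice is assumed without $\conn$, as in Bishop's constructive analysis.

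Finally, one may take the truth values in \eqref{eqSem} from the unit interval, as in G\"odel logic. The modalities then become the lower and upper semicontinuous envelopes of a function. Our simulation of counters needs incomparable truth values and does not apply to this case. It would be interesting to know whether the resulting logic of $\R$ is decidable.

\begin{thebibliography}{99}
\bibitem{AFP} J.~P. Aguilera, D.~Fern\'andez-Duque and L.~Pacheco. Polytopological semantics for intuitionistic modal logics. arXiv:2604.23234, 2026.
\bibitem{AMPR} N.~Alechina, M.~Mendler, V.~de Paiva and E.~Ritter. Categorical and Kripke semantics for constructive S4 modal logic. In \emph{Computer Science Logic}, 2001.
\bibitem{BDFM} P.~Balbiani, M.~Di\'eguez, D.~Fern\'andez-Duque and B.~McLean. Constructive S4 modal logics with the finite birelational frame property. arXiv:2403.00201, 2024.
\bibitem{BBCS} J.~van Benthem, G.~Bezhanishvili, B.~ten Cate and D.~Sarenac. Multimodal logics of products of topologies. \emph{Studia Logica} 84, 2006.
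\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.
\bibitem{Ciraulo} F.~Ciraulo. Kuratowski's problem in constructive topology. \emph{Journal of Logic and Analysis}, 2025.
\bibitem{CS} F.~Ciraulo and G.~Sambin. A constructive Galois connection between closure and interior. \emph{Journal of Symbolic Logic} 77, 2012.
\bibitem{Cutland} N.~Cutland. \emph{Computability}. Cambridge University Press, 1980.
\bibitem{DP} R.~Davies and F.~Pfenning. A modal analysis of staged computation. \emph{Journal of the ACM} 48, 2001.
\bibitem{Davoren} J.~M. Davoren. On intuitionistic modal and tense logics and their classical companion logics: topological semantics and bisimulations. \emph{Annals of Pure and Applied Logic} 161, 2009.
\bibitem{FH} M.~P. Fourman and J.~M.~E. Hyland. Sheaf models for analysis. In \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753, 1979.
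\bibitem{GKMS} M.~Girlando, R.~Kuznets, S.~Marin and L.~Stra{\ss}burger. A decision procedure for intuitionistic modal logic IS4 (and IK4). arXiv:2609.24922, 2026.
\bibitem{Grayson} R.~J. Grayson. Heyting-valued models for intuitionistic set theory. In \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753, 1979.
\bibitem{dGS} J.~de Groot and I.~Shillito. Intuitionistic S4 as a logic of topological spaces. \emph{Journal of Logic and Computation}, 2025.
\bibitem{Ishihara} H.~Ishihara. Continuity and nondiscontinuity in constructive mathematics. \emph{Journal of Symbolic Logic} 56, 1991.
\bibitem{KPWZ} R.~Kontchakov, I.~Pratt-Hartmann, F.~Wolter and M.~Zakharyaschev. Spatial logics with connectedness predicates. \emph{Logical Methods in Computer Science} 6, 2010.
\bibitem{Kremer13} P.~Kremer. Strong completeness of S4 for any dense-in-itself metric space. \emph{Review of Symbolic Logic} 6, 2013.
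\bibitem{Kremer18} P.~Kremer. Topological-frame products of modal logics. \emph{Studia Logica} 106, 2018.
\bibitem{MT} J.~C.~C. McKinsey and A.~Tarski. The algebra of topology. \emph{Annals of Mathematics} 45, 1944.
\bibitem{Post} E.~L. Post. Recursive unsolvability of a problem of Thue. \emph{Journal of Symbolic Logic} 12, 1947.
\bibitem{RS} H.~Rasiowa and R.~Sikorski. \emph{The Mathematics of Metamathematics}. PWN, 1963.
\bibitem{Scott} D.~Scott. Extending the topological interpretation to intuitionistic analysis. Part I in \emph{Compositio Mathematica} 20, 1968; Part II in \emph{Intuitionism and Proof Theory}, North-Holland, 1970.
\bibitem{Simpson} A.~K. Simpson. \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh, 1994.
\bibitem{Veldman76} W.~Veldman. An intuitionistic completeness theorem for intuitionistic predicate logic. \emph{Journal of Symbolic Logic} 41, 1976.
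\bibitem{Veldman14} W.~Veldman. The principle of open induction on Cantor space and the approximate-fan theorem. arXiv:1408.2493, 2014.
\bibitem{Wij} D.~Wijesekera. Constructive modal logics I. \emph{Annals of Pure and Applied Logic} 50, 1990.
\end{thebibliography}

\end{document}
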